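\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[Periodic recurrences of Lyness type]{Periodic Recurrences of Lyness Type:\\ The Case of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the periodic recurrences $x_nx_{n+k}=P(x_{n+1},\dots,x_{n+k-1})$, where the order $k$ is arbitrary and $P$ is an arbitrary complex polynomial. Up to rescaling and interlacing there are five. As a consequence, we determine all globally periodic linear fractional difference equations with nonnegative coefficients, which answers a question of Cima, Gasull and Ma\~nosas for every order. The first step of the proof adapts the positivity argument used in the classification of periodic $Y$-systems to recurrences with no cluster structure.
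\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By a recurrence of \emph{Lyness type} we mean a recurrence
\begin{equation}\label{eq:rec}
 x_n\,x_{n+k}=P(x_{n+1},\dots,x_{n+k-1}),
\end{equation}
where $k\ge1$ and $P$ is a nonzero polynomial with complex coefficients. The classical examples are $x_nx_{n+2}=1+x_{n+1}$, due to Lyness \cite{Ly}, and $x_nx_{n+3}=1+x_{n+1}+x_{n+2}$, due to Todd. They have periods $5$ and $8$. Which other recurrences share this behaviour is an old question in the theory of rational difference equations; see \cite{GL}.

Several partial answers are known.
\begin{itemize}
\item Cs\"ornyei and Laczkovich \cite{CL} treated $P=a_0+a_1x_{n+1}+\dots+a_{k-1}x_{n+k-1}$ under the hypothesis that none of $a_1,\dots,a_{k-1}$ vanishes.
\item Cima, Gasull and Ma\~nosas \cite{CGM} allowed coefficients to vanish. They considered quotients of affine functions with nonnegative coefficients, classified the periodic ones for $k\in\{1,2,3,4,5,7,9,11\}$, and asked whether their list is complete for all $k$.
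\item Bedford and Kim \cite{BK1,BK3} studied complex linear fractional recurrences of orders $2$ and $3$ through degree growth.
\item When \eqref{eq:rec} is an exchange relation of a cluster algebra, the answer follows from the work of Fordy and Marsh \cite{FM}; see \cite[Example 5.6]{Mi1}.
\end{itemize}
To our knowledge, the case of arbitrary order has remained open, even for affine $P$ with nonnegative coefficients. The difficulty is that the set of variables occurring in $P$ can be any subset of $\{x_{n+1},\dots,x_{n+k-1}\}$.

In this paper we solve the problem for every $k$ and every $P$. The first step of the proof comes from Mizuno's classification of periodic $Y$-systems of rank $2$ \cite{Mi2}. There, a positivity property bounds the exponents, a symplectic symmetry constrains what is left, and periodicity is read off from the tropical dynamics by following it until all signs are reversed (reddening). We adapt the first of these ingredients to \eqref{eq:rec}, and later steps resemble the other two.

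\subsection{Main result}
Let $x_0,\dots,x_{k-1}$ be indeterminates. Then \eqref{eq:rec} defines $x_n\in\mathbb C(x_0,\dots,x_{k-1})$ for every $n\in\mathbb Z$. Any $k$ consecutive terms generate this field, and $x_n\mapsto x_{n+1}$ is an automorphism of it.

\begin{Definition}
The recurrence \eqref{eq:rec} is \emph{periodic} if there is an integer $N>0$ with $x_{n+N}=x_n$ for all $n$. We call such an $N$ a \emph{period}.
\end{Definition}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c}
\hline
$k$ & $P$ & period & \\ \hline
$g$ & $c^2$ & $2g$ & (1)\\
$2g$ & $c\,x_{n+g}$ & $6g$ & (2)\\
$2g$ & $c^2+c\,x_{n+g}$ & $5g$ & (3)\\
$3g$ & $c^2+c\,x_{n+g}+c\,x_{n+2g}$ & $8g$ & (4)\\
$3g$ & $-c^2+c\,x_{n+g}-c\,x_{n+2g}$ & $8g$ & (5)\\ \hline
\end{tabular}
\medskip
\caption{The periodic recurrences of Lyness type. Here $g\ge1$ is an integer and $c\in\mathbb C^\times$.}
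\label{table}
\end{table}

\begin{Theorem}\label{thm:main}
Let $k\ge1$, and let $P$ be a nonzero complex polynomial.
\begin{enumerate}
\item Every recurrence in Table~\ref{table} is periodic.
\item If \eqref{eq:rec} is periodic, then it appears in Table~\ref{table}.
\end{enumerate}
\end{Theorem}

The recurrences in the table are known, and (5) appears in \cite{CL}. We check claim (1) in Section~\ref{sec:slices}. The new content is claim (2), which is proved in Section~\ref{sec:proof} in five steps.
\begin{itemize}
\item[Step 1.] A positivity argument shows that $\deg P\le1$.
\item[Step 2.] If $P$ has no constant term, a local argument at the origin shows that $P$ is a monomial.
\item[Step 3.] If $P$ has a constant term, we follow tropical solutions from $k$ positive terms to $k$ negative terms and back. The return map produces a drift, unless the variables in $P$ are equally spaced. This is the main step.
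\item[Step 4.] For equally spaced variables, two tropical solutions with incompatible periods reduce us to $k\le3$.
\item[Step 5.] We determine the coefficients for $k=2,3$.
\end{itemize}

\begin{Remark}
Step 1 is modelled on \cite[Theorem 5.5]{Mi1} and on its use in \cite{Mi2}; see also \cite{FZ,GP}. The passage from a rational recurrence to a piecewise linear one is already used in \cite{CL}, and linearization at a fixed point is used in \cite{CGM}. The conclusions of Steps 4 and 5 are contained in \cite{CL}. We prove them again so that the paper is self-contained.
\end{Remark}

\subsection{Relation to rational difference equations}
Consider the equation
\begin{equation}\label{eq:lf}
 x_{n+k}=\frac{A(x_n,\dots,x_{n+k-1})}{B(x_n,\dots,x_{n+k-1})},
\end{equation}
where $A$ and $B$ are nonzero polynomials of degree at most $1$ with nonnegative real coefficients. It is called \emph{globally periodic} if every solution with positive initial values is periodic. We do not require a common period. The classification gives the following answer to the question of \cite{CGM}.

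\begin{Theorem}\label{thm:cgm}
The equation \eqref{eq:lf} is globally periodic if and only if $A/B=x_n$, or $A/B=P/x_n$ with $P$ as in one of the rows {\rm(1)--(4)} of Table~\ref{table} and $c>0$.
\end{Theorem}

Thus a globally periodic equation of order $k$ has period $k$, $2k$, $3k$, $5k/2$ or $8k/3$. The proof is given in Section~\ref{sec:cgm}.

\subsection{Remarks on other denominators}
The shape of \eqref{eq:rec} matters. If $P$ is allowed to be a Laurent polynomial, then monomials already give infinitely many further examples, since every cyclotomic polynomial of even degree gives one.

If complex coefficients are allowed in \eqref{eq:lf}, there are also periodic recurrences with denominator $x_n+\beta$, where $\beta\ne0$. Bedford and Kim \cite{BK2} found such recurrences of period $4k$ for every $k$. We do not classify this family.

\section{Tropical recurrences}

\subsection{Preliminaries}
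Let
\[
F(z_0,\dots,z_{k-1})=\bigl(z_1,\dots,z_{k-1},P(z_1,\dots,z_{k-1})/z_0\bigr).
\]
This map is regular where $z_0\neq0$, and $N$ is a period exactly when $F^N=\mathrm{id}$ as a rational map. In that case, if nonzero complex numbers $z_0,\dots,z_{N+k-1}$ satisfy \eqref{eq:rec} for $0\le n<N$, then $z_N=z_0$.

\begin{Lemma}\label{lem:pal}
Let $p(\lambda)=\sum_{i=0}^kp_i\lambda^i$ with $p_0=p_k=1$. If the companion matrix of $p$ has finite order, then the roots of $p$ are distinct roots of unity, and $p_{k-i}=\overline{p_i}$ for all $i$.
\end{Lemma}
\begin{proof}
The minimal polynomial of the companion matrix is $p$, so $p$ divides some $\lambda^N-1$. The monic polynomial $\sum_i\overline{p_i}\,\lambda^{k-i}$ then has the same roots as $p$.
\end{proof}

When $\deg P\le1$, we write
\begin{equation}\label{eq:affine}
 P=a_0+\sum_{i\in S}a_ix_{n+i},\qquad S\subseteq\{1,\dots,k-1\},
\end{equation}
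with $a_i\ne0$ for $i\in S$. We set $a_i=0$ for the other indices $0<i<k$. The next symmetry resembles the symplectic property in \cite{Mi2}.

\begin{Lemma}\label{lem:fixed}
Suppose that \eqref{eq:rec} is periodic, and that $P$ is given by \eqref{eq:affine} with $a_0\ne0$. Let $\xi$ be a solution of $\xi^2=a_0+\xi\sum_{i\in S}a_i$. Then the roots of
\[
 p_\xi(\lambda)=\lambda^k-\sum_{i\in S}\frac{a_i}{\xi}\lambda^i+1
\]
are distinct roots of unity, and $a_{k-i}/\xi=\overline{a_i/\xi}$ for $0<i<k$. In particular, $S=k-S$.
\end{Lemma}
\begin{proof}
We have $\xi\ne0$, and $(\xi,\dots,\xi)$ is a fixed point of $F$. The derivative of $F$ at this point has finite order and is the companion matrix of $p_\xi$. Apply Lemma~\ref{lem:pal}.
\end{proof}

\subsection{Tropicalization}
Let $E\subset\mathbb N^{k-1}$ be the set of exponent vectors of the monomials of $P$. The \emph{tropical recurrence} associated with \eqref{eq:rec} is
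\begin{equation}\label{eq:trop}
 t_n+t_{n+k}=\max_{\nu\in E}\ \sum_{i=1}^{k-1}\nu_it_{n+i},\qquad t_n\in\mathbb R.
\end{equation}
Its shift map $\Phi\colon(t_0,\dots,t_{k-1})\mapsto(t_1,\dots,t_k)$ is a homeomorphism of $\mathbb R^k$. The following lemma needs no positivity assumption on the coefficients of $P$.

\begin{Lemma}\label{lem:trop}
If $N$ is a period of \eqref{eq:rec}, then $\Phi^N=\mathrm{id}$.
\end{Lemma}
\begin{proof}
Let $t_0,\dots,t_{k-1}$ be linearly independent over $\mathbb Q$. Give $x_j$ the weight $t_j$ for $0\le j<k$, and let $\deg_t$ be the resulting weighted degree on $\mathbb C(x_0,\dots,x_{k-1})$. Put $t_n=\deg_tx_n$ for $n\ge k$.

Suppose that $t_n,\dots,t_{n+k-1}$ are linearly independent over $\mathbb Q$. Then the monomials of $P(x_{n+1},\dots,x_{n+k-1})$ have distinct degrees, so \eqref{eq:trop} holds at $n$. Moreover, $t_{n+k}+t_n$ is an integer combination of $t_{n+1},\dots,t_{n+k-1}$. Hence $t_{n+1},\dots,t_{n+k}$ are again linearly independent.

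By induction, \eqref{eq:trop} holds for all $n\ge0$. Since $x_{n+N}=x_n$, the map $\Phi^N$ fixes $(t_0,\dots,t_{k-1})$. Such points are dense in $\mathbb R^k$, and $\Phi$ is continuous.
\end{proof}

\subsection{Reddening and the return map}\label{sec:return}
In this subsection, $P$ is given by \eqref{eq:affine} with $a_0\neq0$ and $S=k-S\ne\varnothing$. Put $m=\min S$, so that $\max S=k-m$ and $k\ge2m$. The tropical recurrence can be written in two ways:
\begin{equation}\label{eq:tropS}
 t_{n+k}=\max\Bigl(0,\max_{i\in S}t_{n+i}\Bigr)-t_n
 =\max\Bigl(0,\max_{i\in S}t_{n+k-i}\Bigr)-t_n .
\end{equation}
For $d=(d_0,\dots,d_{k-1})\in\mathbb R^k$ and $j\in\mathbb Z$, we write $\bar d_j=d_{j\bmod m}$.

\begin{Definition}
A vector $d\in\mathbb R^k$ is \emph{admissible} if
\[
 0\le d_j\le1\quad(0\le j<m),\qquad d_m\ge2,\qquad d_j\ge d_{j-1}+1\quad(m<j<k).
\]
The \emph{return map} $T\colon\mathbb R^k\to\mathbb R^k$, $d\mapsto d'$, is defined recursively by
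\begin{equation}\label{eq:T}
 d'_r=\bar d_{k+r}\quad(0\le r<m),\qquad
 d'_r=d_r-\bar d_r+\min_{i\in S,\ i\le r}d'_{r-i}\quad(m\le r<k).
\end{equation}
\end{Definition}

\begin{Proposition}\label{prop:return}
Let $d$ be admissible, let $d'=Td$, and let $H>d_{k-1}+\max_rd'_r$. Consider the solution of \eqref{eq:tropS} with $t_j=H-d_j$ for $0\le j<k$. Then $t_k,\dots,t_{2k-1}$ are all negative, and
\[
 t_{3k-m+r}=H-d'_r\qquad(0\le r<k).
\]
\end{Proposition}
\begin{proof}
We compute three consecutive blocks of the solution, each by induction.

\emph{First block.} The terms $t_m,\dots,t_{k-1}$ are positive and decreasing. We claim that
\[
 t_{k+j}=\begin{cases} d_j-d_{j+m}&(0\le j<k-m),\\ d_j-H&(k-m\le j<k).\end{cases}
\]
These numbers are negative. Use the first form of \eqref{eq:tropS} with $n=j$. The terms $t_{j+i}$ with $j+i\ge k$ are negative by induction. So the maximum is $t_{j+m}$ if $j+m<k$, and it is $0$ otherwise. This proves the claim.

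\emph{Second block.} Put $u_j=t_{2k+j}$ for $0\le j<k$. Since the first block is negative, the second form of \eqref{eq:tropS} gives
\[
 u_j=\max\bigl(\{0\}\cup\{u_{j-i}\mid i\in S,\ i\le j\}\bigr)-t_{k+j}.
\]
We claim that
\[
 u_j=\begin{cases} d_{j+m}-\bar d_j&(0\le j<k-m),\\ H-\bar d_j&(k-m\le j<k).\end{cases}
\]
By admissibility, the numbers $d_{j+m}-\bar d_j$ for $0\le j<k-m$ are positive and nondecreasing in $j$. For $j<m$ the maximum is $0$, and the claim holds. For $j\ge m$, all the indices $j-i$ are at most $j-m<k-m$. So the maximum is $u_{j-m}=d_j-\bar d_j$, and subtracting $t_{k+j}$ proves the claim.

Taking $j=k-m+r$, we obtain $t_{3k-m+r}=H-d'_r$ for $0\le r<m$.

\emph{Third block.} Let $m\le r<k$. The second form of \eqref{eq:tropS} gives
\[
 t_{3k-m+r}=\max\Bigl(0,\max_{i\in S}t_{3k-m+r-i}\Bigr)-u_{r-m}.
\]
For $i\le r$, the term in the maximum is $H-d'_{r-i}>d_{k-1}$ by induction, and $i=m$ is such an index. For $i>r$, the term is some $u_j$ with $j<k-m$, so it is at most $d_{k-1}$. Since $u_{r-m}=d_r-\bar d_r$, we get
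\[
 t_{3k-m+r}=H-\min_{i\in S,\ i\le r}d'_{r-i}-(d_r-\bar d_r)=H-d'_r.\qedhere
\]
\end{proof}

\begin{Example}
For $k=4$ and $S=\{1,3\}$, we have
\[
T(0,d_1,d_2,d_3)=(0,d_1,d_2+d_1,d_3),
\]
so $d_2$ grows at each return. For $k=5$ and $S=\{2,3\}$, the map $T$ exchanges $d_0$ and $d_1$, and $T^2$ lowers $d_3$ by $|d_0-d_1|$. These are the two kinds of drift that appear in Step 3.
\end{Example}

\section{Classification}

\subsection{Rescaling and change of slices}\label{sec:slices}
Two operations preserve both periodicity and its failure. The first is the rescaling $x_n\mapsto cx_n$ with $c\in\mathbb C^\times$. For the second, suppose that $g$ divides $k$ and that $P$ involves only $x_{n+g},x_{n+2g},\dots$. Then \eqref{eq:rec} splits into $g$ independent copies of a recurrence of order $k/g$, one on each residue class modulo $g$. Following the terminology of \cite{Mi2}, we call these copies the \emph{slices}.

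Table~\ref{table} is closed under rescaling and under interlacing copies of a recurrence. Each of its entries reduces to the case $g=c=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Let $g=c=1$. In row (1) we have $x_2=x_0$. In row (2) we have $x_3=1/x_0$, hence $x_6=x_0$.

In the other rows we run the recurrence in both directions and find that the two computations meet. For row (3),
\[
 x_3=\frac{1+x_0+x_1}{x_0x_1}=x_{-2}.
\]
Rows (4) and (5) are $P=\varepsilon+x_{n+1}+\varepsilon x_{n+2}$ with $\varepsilon=\pm1$, and
\[
 x_5=\frac{\varepsilon(1+x_1+x_2+x_0x_1+x_0x_2+x_1x_2)+x_0+x_1+x_1^2}{x_0x_1x_2}=x_{-3}.
\]
Applying the shift automorphism gives the stated periods.
\end{proof}

\subsection{Proof of the classification}\label{sec:proof}
Throughout this subsection, \eqref{eq:rec} is periodic with period $N$. We begin with positivity.

\begin{Lemma}[Step 1]\label{lem:degree}
For $\nu\in E$, put $\chi_\nu(\lambda)=1+\lambda^k-\sum_i\nu_i\lambda^i$. Then $\chi_\nu(1)>0$. Equivalently, $\deg P\le1$.
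\end{Lemma}
\begin{proof}
Suppose that $\chi_\nu(1)\le0$. Then $\chi_\nu$ has a real root $\mu\ge1$. Write $\chi_\nu(\lambda)=(\lambda-\mu)\sum_{j=0}^{k-1}q_j\lambda^j$, where $q_{k-1}=1$. For a solution of \eqref{eq:trop}, put $\ell_n=\sum_jq_jt_{n+j}$. Then
\begin{equation}\label{eq:ell}
 \ell_{n+1}-\mu\ell_n=t_n+t_{n+k}-\sum_i\nu_it_{n+i}\ge0 .
\end{equation}
By Lemma~\ref{lem:trop}, the sequence $(\ell_n)$ is periodic.

If $\mu>1$, choose initial values with $\ell_0>0$. Then $\ell_n\ge\mu^n\ell_0$ is unbounded, which is a contradiction.

If $\mu=1$, then $(\ell_n)$ is nondecreasing and periodic. So \eqref{eq:ell} is an equality for every solution. This means that $\nu$ attains the maximum in \eqref{eq:trop} for all values of the variables, which forces $E=\{\nu\}$. Now $\Phi$ is the companion matrix of $\chi_\nu$. By Lemma~\ref{lem:pal}, $\chi_\nu$ is palindromic and has simple roots. But a palindromic polynomial of degree $k$ satisfies $\chi_\nu'(1)=\frac k2\chi_\nu(1)$, so the root $1$ is not simple.
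\end{proof}

From now on, $P$ has the form \eqref{eq:affine}. If $S=\varnothing$, we are in row (1) of the table. We therefore assume that $S\ne\varnothing$, and put $m=\min S$.

\begin{Lemma}[Step 2]\label{lem:homog}
If $a_0=0$, then $k=2m$ and $S=\{m\}$.
\end{Lemma}
\begin{proof}
Suppose that $|S|\ge2$, and put $M=\max S$. In $\mathbb C^{N+k}$, with coordinates $z_0,\dots,z_{N+k-1}$, consider the equations
\[
 z_nz_{n+k}-\sum_{i\in S}a_iz_{n+i}=0\qquad(0\le n<N).
\]
Their linear parts are linearly independent. So in a suitable neighbourhood of the origin they define a connected complex manifold $W$, whose tangent space at the origin is
\[
 \Lambda=\Bigl\{v\in\mathbb C^{N+k}\Bigm|\sum_{i\in S}a_iv_{n+i}=0\text{ for }0\le n<N\Bigr\}.
\]

No coordinate vanishes identically on $\Lambda$. Indeed, the coordinates $v_j$ with $j<m$ or $j>N-1+M$ are unconstrained. The remaining ones satisfy a linear recurrence of order $M-m\ge1$ whose extreme coefficients are nonzero, so any one of them can be prescribed.

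It follows that the points with all coordinates nonzero are dense in $W$. At these points $z_N=z_0$ by periodicity. Hence $z_N=z_0$ on $W$, and $v_N=v_0$ on $\Lambda$. This is false, because $(1,0,\dots,0)\in\Lambda$.

Thus $S=\{m\}$, and $\Phi$ is the companion matrix of $\lambda^k-\lambda^m+1$. Lemmas~\ref{lem:trop} and~\ref{lem:pal} give $k=2m$.
\end{proof}

So $a_0=0$ leads to row (2). We now assume that $a_0\ne0$. By Lemma~\ref{lem:fixed} we have $S=k-S$, and Section~\ref{sec:return} applies.

\begin{Lemma}[Step 3]\label{lem:support}
The integer $m$ divides $k$, and $S=\{m,2m,\dots,k-m\}$.
\end{Lemma}
\begin{proof}
Call $(d_0,\dots,d_{m-1})$ the \emph{head} of $d$. By \eqref{eq:T}, the map $T$ permutes the entries of the head cyclically. For $r\ge m$ and $j\ge0$, the difference $(T^jd)_r-d_r$ is a continuous function of $d_0,\dots,d_{r-1}$ alone.

We can therefore choose $d_m,d_{m+1},\dots,d_{k-1}$ successively, each sufficiently large, so that $d,Td,\dots,T^Nd$ are admissible for \emph{every} head in the compact set $[0,1]^m$. Fix such a choice. For large $H$, Proposition~\ref{prop:return} can be applied $N$ times in a row. Since $\Phi^{N(3k-m)}=\mathrm{id}$, we obtain $T^Nd=d$ for every head in $[0,1]^m$.

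Let $m\le r<k$. Summing the changes of the $r$th coordinate over the $N$ returns gives
\begin{equation}\label{eq:drift}
 \sum_{j=1}^N\ \min_{i\in S,\ i\le r}(T^jd)_{r-i}=\sum_{j=1}^N\bar d_{r+(j-1)k}.
\end{equation}
We claim that the set
\[
 J_r=\{r-i\mid i\in S\}\cap\{0,\dots,m-1\}
\]
has exactly one element.

If $J_r$ is empty, then each term on the left of \eqref{eq:drift} is at least $2$, while each term on the right is at most $1$. So $J_r$ is nonempty. By admissibility, each minimum is then attained in the head, and \eqref{eq:drift} becomes
\[
 \sum_{j=1}^N\ \min_{s\in J_r}\bar d_{s+jk}=\sum_{j=1}^N\bar d_{r+(j-1)k}.
\]
Write this identity for a head with distinct entries $d_s$, and again for the head with entries $1-d_s$. Adding the two identities gives
\[
 \sum_{j=1}^N\Bigl(\max_{s\in J_r}\bar d_{s+jk}-\min_{s\in J_r}\bar d_{s+jk}\Bigr)=0 .
\]
Hence $|J_r|=1$, as claimed.

In other words, for $m\le r<k$, the interval $(r-m,r]$ contains exactly one element of $S$. Comparing consecutive intervals, we see that for $m<i<k$ we have $i\in S$ if and only if $i-m\in S$. Since $\min S=m$, the set $S$ consists of the positive multiples of $m$ that are smaller than $k$. Finally, $k-m\in S$ shows that $m$ divides $k$.
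\end{proof}

Passing to a slice, we may assume that $m=1$ and $S=\{1,\dots,k-1\}$. For the next step we use Newman's theorem \cite{Ne}: a homeomorphism of finite order of a connected manifold is the identity if it is the identity on a nonempty open set.

\begin{Lemma}[Step 4]\label{lem:order}
We have $k\le3$.
\end{Lemma}
\begin{proof}
For admissible $d$ with $d_0=0$, formula \eqref{eq:T} gives $Td=d$. Let $H,d_1,\dots,d_{k-1}$ vary in Proposition~\ref{prop:return}. We find that $\Phi^{3k-1}$ is the identity on a nonempty open subset of $\mathbb R^k$. It has finite order, so $\Phi^{3k-1}=\mathrm{id}$ by Newman's theorem.

Suppose that $k\ge4$. Define a sequence by
\[
 (t_0,\dots,t_{k-1})=(1,0,0,1,\dots,1),\qquad t_{n+k}=1-t_n.
\]
Its runs of zeros have lengths $2$, $1$ and $k-3$. So any $k-1$ consecutive terms include a $1$, and the sequence solves \eqref{eq:tropS}. It has the periods $2k$ and $3k-1$, and hence the period $3\cdot2k-2(3k-1)=2$. This contradicts $t_0\ne t_2$.
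\end{proof}

\begin{Lemma}[Step 5]\label{lem:small}
After rescaling, the recurrence is row {\rm(3)} if $k=2$, and row {\rm(4)} or {\rm(5)} if $k=3$, with $g=c=1$.
\end{Lemma}
\begin{proof}
Take weights $t_0>\dots>t_{k-1}>0$ that are linearly independent over $\mathbb Q$. Write $y\sim y'$ if $\deg_t(y-y')<\deg_ty$.

\emph{The case $k=2$.} Rescale so that $a_1=1$. Keeping the leading term of $P$ at each step, we find
\[
 x_2\sim\frac{x_1}{x_0},\quad x_3\sim\frac{a_0}{x_1},\quad x_4\sim\frac{a_0x_0}{x_1},\quad x_5\sim x_0,\quad x_6\sim\frac{x_1}{a_0}.
\]
The pair $(x_5,x_6)$ has the same degrees as $(x_0,x_1)$, so the computation can be iterated. Periodicity then shows that $a_0$ is a root of unity. By Lemma~\ref{lem:fixed}, both solutions of $\xi^2=a_0+\xi$ are real. So $a_0$ is real and $a_0\ge-1/4$. Hence $a_0=1$.

\emph{The case $k=3$.} Rescale so that $a_1=a$ and $a_2=a^{-1}$ for some $a\in\mathbb C^\times$. In the same way,
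\begin{gather*}
 x_3\sim\frac{ax_1}{x_0},\quad x_4\sim\frac{ax_2}{x_1},\quad x_5\sim\frac{a_0}{x_2},\quad
 x_6\sim\frac{a_0x_0}{ax_1},\quad x_7\sim\frac{a_0x_0}{a^3x_2},\\
 x_8\sim\frac{x_0}{a^4},\qquad x_9\sim\frac{x_1}{a^4a_0},\qquad x_{10}\sim\frac{x_2}{a_0}.
\end{gather*}
Iterating, we see that $a$ and $a_0$ are roots of unity. Write $a=e^{\mathrm i\varphi}$. By Lemma~\ref{lem:fixed}, both solutions of $\xi^2=a_0+2\xi\cos\varphi$ are real, so $a_0=\pm1$.

If $a_0=-1$, the reality of $\xi$ forces $a=\xi=\pm1$. Then $p_\xi=(\lambda-1)^2(\lambda+1)$ has a double root, contrary to Lemma~\ref{lem:fixed}. Thus $a_0=1$.

We claim that $a^4=1$. Suppose not. Every root of unity other than $1$ has a Galois conjugate with real part at most $1/2$, and Galois conjugation of the coefficients preserves periodicity. So we may assume that $\cos4\varphi\le1/2$, that is, $|\cos2\varphi|\le\sqrt3/2$.

Name the two solutions $\xi$ and $\eta$, with $|\eta|\ge1$. Then $\xi\eta=-1$ and $2\cos\varphi=\eta-\eta^{-1}$. Put $R=\eta^2\ge1$. We have
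\[
R+R^{-1}=4+2\cos2\varphi\in[4-\sqrt3,\,4+\sqrt3],
\]
and therefore $3/2\le R\le28/5$.

With $\tau=\bar a\eta$, we have $-p_\xi(-\lambda)=\lambda^3-\tau\lambda^2+\bar\tau\lambda-1$. The roots $\mu_1,\mu_2,\mu_3$ of this cubic lie on the unit circle and have product $1$. Its discriminant is therefore
\[
\prod_{i<j}\frac{(\mu_i-\mu_j)^2}{\mu_i\mu_j},
\]
which is a product of three nonpositive numbers and so is nonpositive. On the other hand, using $2\cos3\varphi=(2\cos\varphi)^3-3(2\cos\varphi)$, the discriminant equals
\[
 |\tau|^4+18|\tau|^2-8\operatorname{Re}\tau^3-27=-4R^3+25R^2-6R-23 .
\]
As a polynomial in $R$, the right-hand side is positive at $-1$, $3/2$ and $28/5$. It is negative at $0$ and for large $R$. Its three roots thus lie outside $[3/2,28/5]$, and it is positive on this interval. This contradiction proves the claim.

For $a=\pm1$, rescaling by $a$ gives row (4). For $a=\pm\mathrm i$, it gives row (5).
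\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
By Lemma~\ref{lem:degree}, $P$ is affine. If $P$ is constant, we obtain row (1). If $P$ has no constant term, Lemma~\ref{lem:homog} gives row (2). In the remaining case, Lemmas~\ref{lem:support} and~\ref{lem:order} show that the slices have order $2$ or $3$, and Lemma~\ref{lem:small} gives rows (3)--(5).
\end{proof}

\subsection{Nonnegative coefficients}\label{sec:cgm}
\begin{proof}[Proof of Theorem~\ref{thm:cgm}]
The listed equations are globally periodic by Theorem~\ref{thm:main}\,(1).

Conversely, suppose that \eqref{eq:lf} is globally periodic, and let $G$ be its shift map on $\mathbb R_{>0}^k$. The fixed sets of the powers of $G$ are closed and cover $\mathbb R_{>0}^k$. By Baire's theorem, one of them has an interior point. Since $G$ is rational, $G^N=\mathrm{id}$ for some $N>0$. In particular, $G$ is a bijection of $\mathbb R_{>0}^k$.

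Write $A=ax_n+A'$ and $B=bx_n+B'$, where $A'$ and $B'$ do not involve $x_n$. Fix positive values of the other variables. Then
\[
x_n\longmapsto\frac{ax_n+A'}{bx_n+B'}
\]
is a bijection of $(0,\infty)$. So it either fixes $0$ and $\infty$ or exchanges them. A polynomial with nonnegative coefficients that vanishes at a positive point is zero. Hence either $a=0$ and $B'=0$, or $b=0$ and $A'=0$.

In the first case, \eqref{eq:lf} has the form \eqref{eq:rec} with $P=A'/b$, and Theorem~\ref{thm:main} applies. The coefficients of $P$ are nonnegative, so row (5) is excluded and we can take $c>0$.

In the second case, the equation reads $x_n=x_{n+k}\,C(x_{n+1},\dots,x_{n+k-1})$ with $C=B'/a$. Thus every $x_n$ with $n<k$ is a polynomial in $x_0,\dots,x_{k-1}$. We may assume that $k$ divides $N$. Then
\[
 1=\frac{x_{-N}}{x_0}=\prod_{j=1}^{N/k}C(x_{-jk+1},\dots,x_{-jk+k-1}).
\]
Each factor is a polynomial, so each factor is constant. The arguments of a factor are algebraically independent, and hence $C$ is a positive constant with $C^{N/k}=1$. Therefore $C=1$ and $A/B=x_n$.
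\end{proof}

\end{document}
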